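# TOPOLOGICAL $CP^{n-1}$ COSET MODELS AND NON-CRITICAL $W_n$ STRING THEORY

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show, for every $n\ge2$ and every non-critical level, that the twisted $N=2$ super-$W_n$ algebra of the super $SL(n)/GL(n-1)$ coset can be transformed into the topological algebra of $W_n$ matter coupled to $W_n$ gravity. The energy-momentum tensor becomes that of the string and one supercurrent becomes the antighost. The other becomes, up to a total derivative, a BRST current made only of $W$ currents and ghosts. This proves a conjecture of Bershadsky, Lerche, Nemeschansky and Warner, known before for $n=2,3$. The bosonic screening operators turn into those of the matter and Liouville sectors, and the fermionic one descends from a BRST nontrivial state of ghost number $0$.

---

A non-critical string has a hidden twisted $N=2$ superconformal symmetry, whose supercurrents are the antighost and an improved BRST current [1,2]. For ordinary gravity the model behind this symmetry has been identified. Mukhi and Vafa [3] related the $c=1$ string to the super $SL(2,R)/U(1)$ coset at level $3$. Ohta and Suzuki [4] turned the twisted algebra of this coset, at general level, into that of a string by a change of free fields. They also recognized a generator of the ground ring [5] among the screening operators.

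Much less has been established for $W$ gravity. Bershadsky, Lerche, Nemeschansky and Warner [2] conjectured that the non-critical $W_n$ string has the twisted $N=2$ super-$W_n$ symmetry of the $CP^{n-1}$ Kazama–Suzuki model [6]. They verified this for $n=2,3$ and supported the general case by a classical Hamiltonian reduction of $sl(n|n-1)$ (see also [7]). Ito and Kanno [8] wrote down the quantum constraints for all $n$ and solved them for $n=3$. In their solution the Liouville $W$ current appears only after a similarity transformation, which adds an extra term to the energy-momentum tensor. Recently Creutzig, Kovalchuk, Linshaw, Song and Suh [9] proved Ito's conjecture [10] that the standard reduction of $sl(n|n-1)$ gives the chiral algebra of the coset. To our knowledge, the step from this algebra to the string has not been made at the quantum level for any $n>3$.

In this letter we make this step for all $n$ and all non-critical levels. The main idea is to regard $sl(n|n-1)$ as a subalgebra of $psl(n|n)$. The larger algebra contains two copies of $sl(n)$, which give the matter and Liouville $W$ currents, and its reduction has a fermionic current of weight one, which gives the BRST current. Two redefinitions of the fields then bring the $W$ currents and the energy-momentum tensor to their standard forms simultaneously.

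Fix $n\ge2$ and a complex number $t\neq0$. The string is described by currents $h^M_i,h^L_i$ $(1\le i\le n)$ with $\sum_ih^M_i=\sum_ih^L_i=0$, and by ghosts $(b_s,c_s)$ of weights $(s,1-s)$, $2\le s\le n$:
$$
h^M_i(z)h^M_j(w)\sim-h^L_i(z)h^L_j(w)\sim\frac{\delta_{ij}-1/n}{t\,(z-w)^2},\qquad b_s(z)c_r(w)\sim\frac{\delta_{sr}}{z-w}.\tag{1}
$$
Let $P$ be the algebra of all these fields and $\Lambda$ that of the ghosts. The quantum Miura transformation [11] gives two $W_n$ algebras $\mathcal W^M,\mathcal W^L\subset P$, freely generated by currents $W^{M}_s,W^L_s$ of spins $2,\dots,n$, with
$$
c^{M}=(n-1)\Big[1-n(n+1)\frac{(t-1)^2}{t}\Big],\qquad c^{L}=(n-1)\Big[1+n(n+1)\frac{(t+1)^2}{t}\Big].\tag{2}
$$
We put $\mathcal S=\mathcal W^M\otimes\mathcal W^L\otimes\Lambda$. The symbol $\sigma(v)$ of a field is obtained by discarding all terms that contain a derivative. Thus $\sigma(W_s)=w_s$ in each sector, where $\prod_i(z-h_i)=z^n+\sum_sw_sz^{n-s}$.

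On the coset side, let $\mathcal A$ be the principal $W$ superalgebra of $sl(n|n-1)$ at level $1/t-1$ [12]. We quote two facts from Ref. [9]. First, $\mathcal A$ is a conformal extension of the $N=2$ algebra with $c=3(n-1)(1-n/t)$. Second, for generic $t$ it is isomorphic to the chiral algebra of the super $SL(n)_\ell/GL(n-1)$ coset with $\ell=t-n$. We write $J,G^\pm,T$ for the twisted $N=2$ generators, so that $G^+$ has weight $1$ and $T=\{Q,G^-\}$ with $Q=\oint G^+$.

We shall prove that *for every $n\ge 2$ and $t\ne0$ the whole algebra $\mathcal A$ embeds in $P$ in such a way that*
$$
\begin{aligned}
T&=T^M+T^L+T^{gh}, & G^-&=b_2,\\
G^+&=j_B+\partial Y, & J&=\sum_{s=2}^nc_sb_s+n\,h^L_n+\partial Z,
\end{aligned}\tag{3}
$$
*where $Y,Z\in P$, the current $j_B$ belongs to $\mathcal S$, and*
$$
\sigma(j_B)=t\sum_{s=2}^n\,(w^L_s-w^M_s)\Big(c_s+\sum_{r>s}p_{sr}\,c_r\Big)+(\text{terms with antighosts})\tag{4}
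$$
*with polynomials $p_{sr}$ in the $w$'s.* The $N=2$ relations give $Q^2=0$ and $\{Q,b_2\}=T$. Eq. (4) is the leading term of a BRST charge for the constraints $W^M_s=W^L_s$, in a triangular basis of the ghosts. This is the sense in which $j_B$ is a BRST current of the $W_n$ string.

We begin with the reduction. Let $E_{AB}$ be the matrix units of $gl(n|n)$, with indices ordered as $1<\dots<n<1'<\dots<n'$ and primed indices odd. We use $\mathfrak g=psl(n|n)$ and the subalgebras obtained by deleting simple roots. Deleting the last root, the odd root, or both gives
$$
\mathfrak l_1=sl(n|n-1),\qquad \mathfrak l_2=sl(n)\oplus sl(n),\qquad \mathfrak l_3=sl(n)\oplus gl(n-1).\tag{5}
$$
The currents of any such subalgebra $\mathfrak l$ are taken at the level $t^{-1}\mathrm{str}-\frac12\mathrm{Kill}_{\mathfrak l}$, where $\mathrm{Kill}$ is the Killing form. This means $1/t-1$ for $\mathfrak l_1$ and $\pm1/t-n$ for $\mathfrak l_2$.

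Add a pair $(b_1,c_1)$ of weights $(1,0)$ to $\Lambda$ and call the result $F$. Following Refs. [2,8], we impose $E_\alpha+\rho(E_\alpha)=0$ for all positive roots $\alpha$ of $\mathfrak l$, where
$$
\rho(E_{i,i+1})=-1,\qquad \rho(E_{nj'})=-b_{n+1-j},\qquad \rho(E_{j'l'})=\delta_{l,j+1}+c_{n+1-j}\,b_{n+1-l}\quad(j<l),\tag{6}
$$
and $\rho=0$ on the other root vectors. By (1), $\rho$ respects the commutation relations, so the constraints are first class. Let $(\psi_\alpha,\varphi^\alpha)$ be the ghosts of this reduction, $d$ its differential and $H(\mathfrak l)$ its cohomology. Everything is graded by weight and by the ghost number of the string. The current $E_{AB}$ has weight $1+A-B$, primes being ignored. The ghost number is $+1$ for $E_{j'i},c_s$ and $-1$ for $E_{ij'},b_s$.

These constraints are not the ones that define $\mathcal A$. To compare the two, we use the following rule. Let $\Phi(x)$, $x\in\mathfrak m$, be first class constraints for a nilpotent superalgebra $\mathfrak m=\mathfrak m'\oplus\mathbb Ca$, with $a$ odd, $[a,a]=0$ and $[\mathfrak m,\mathfrak m]\subset\mathfrak m'$. Suppose that there is a free fermion pair $(\theta,\bar\theta)$ such that $\Phi(a)(z)\theta(w)\sim\pm1/(z-w)$, while $\Phi(\mathfrak m')$ commutes with $\theta$. *Then the cohomology algebra is unchanged if we drop the constraint $a$ and the pair, and set $\theta=0$ in the other constraints.*

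Indeed, the assumptions give $d\theta=\pm\varphi^a$ and show that $(\theta,d\psi_a)$ and $(\varphi^a,\psi_a)$ are two mutually commuting free pairs. They generate a subalgebra $K$ with cohomology $\mathbb C$. The second pair is a tensor factor by construction, and the first factors out because it is fermionic [13]. Hence the complex is $K\otimes K^c$, and the commutant $K^c$ carries all the cohomology. Now $K^c$ is obtained by taking the commutant of $\theta,\varphi^a$ and then setting $\theta=\varphi^a=0$. In the original variables this is exactly the complex of $\mathfrak m'$.

We apply the rule to $\mathfrak g$, with $m=n$, and to $\mathfrak l_1$, with $m=n-1$. For a sequence $1\le q_1\le\dots\le q_m\le n$ with steps $0$ or $1$, let $\mathfrak m(q)$ be spanned by the even positive root vectors, the $E_{ij'}$ with $i<q_j$, and the $E_{j'i}$ with $i>q_j$. This is a subalgebra. It has the character $\chi=\mathrm{str}(f\,\cdot\,)$, where $f=\sum E_{i+1,i}+\sum E_{(j+1)'j'}$. Dropping $E_{n1'},E_{n2'},\dots$ in turn, with $\theta=c_n,c_{n-1},\dots$, converts (6) into the constraints $x-\chi(x)$ for $\mathfrak m(n,\dots,n)$.

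If $q\ne(n,\dots,n)$, let $j$ be the last index with $q_j=q_1$, and define $\tilde q$ by raising $q_j=k$ to $k+1$. This trades $e=E_{j',k+1}$ for $\tilde e=E_{kj'}$. One has $e\notin[\mathfrak m(q),\mathfrak m(q)]$, $\tilde e\notin[\mathfrak m(\tilde q),\mathfrak m(\tilde q)]$ and $[e,\tilde e]=E_{k,k+1}$. The constraints common to $q$ and $\tilde q$, together with $e+\theta$ and $\tilde e-\bar\theta$, are therefore first class. Dropping $\tilde e$ gives the system $q$, and dropping $e$ gives the system $\tilde q$. This is a fermionic version of a known exchange of roots [14]. By repeating it, we connect $q_j=j$ to $q_j=n$.

For $q_j=j$ we have the standard reduction [12] in the good grading $\deg E_{AB}=B-A$. (The grading remains good in $psl(n|n)$, because $f$ commutes with an element of non-zero supertrace.) For $\mathfrak l_1$, the Dynkin grading has the additional constraints $E_{jj'}$ and neutral fermions, which the rule again removes. We conclude that
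$$
H(\mathfrak l_1)=\mathcal A\otimes\langle b_1,c_1\rangle.\tag{7}
$$
By the structure theorem of Ref. [12], a standard reduction has cohomology only in degree zero. It is freely generated by fields that correspond to a basis of the centralizer of $f$ and have the same gradings. Thus the weight one fields of $\mathcal A$ are $J$ and $G^+$, and $G^-$ is its only field of weight $2$ and ghost number $-1$. Similarly, $H(\mathfrak g)$ has just two fields of weight one, of ghost numbers $\pm1$. We call the one of ghost number $+1$ by the name $j$. The other is $b_1$, which is visibly closed. The current $j$ is the analog of the $G/G$ BRST current found among the $gl(n|n)$ currents in Ref. [15].

Let us now turn to free fields. As usual [12,16], we add to each current $y$ its $\psi\varphi$ bilinear and call the sum $\hat y$. The complex is the product of an acyclic part, generated by $\psi_\alpha$ and $d\psi_\alpha$, and a subcomplex $C_-(\mathfrak l)$, generated by $F$, the $\varphi^\alpha$, and the $\hat y$ with $y$ lower triangular. The terms $\rho$ do not affect this argument. Hence $H(\mathfrak l)$ consists of the closed fields of $C_-(\mathfrak l)$ without $\varphi$'s. The differential is
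$$
d\hat y=\sum_\alpha\pm\varphi^\alpha\Big(\widehat{[E_\alpha,y]_-}-\rho([E_\alpha,y]_+)\Big)+\sum_\alpha k_\alpha(y)\,\partial\varphi^\alpha .\tag{8}
$$
Here the subscripts denote the lower triangular part (with the diagonal) and the strictly upper triangular part. The constant $k_\alpha(y)$ is the sum of the level and a supertrace over the positive roots. The Cartan currents have level $t^{-1}\mathrm{str}$, so that
$$
h^M_i=\hat E_{ii}-\frac1n\sum_l\hat E_{ll},\qquad h^L_j=-\hat E_{j'j'}+\frac1n\sum_l\hat E_{l'l'}\tag{9}
$$
satisfy (1).

Give $\varphi^\alpha$ and $\hat E_{-\alpha}$ the root $-\alpha$ of $gl(n|n)$, and give $F$ the root $0$. Then $d=d_0+d_\rho$, where $d_0$ preserves the height of the root and the $\rho$ terms $d_\rho$ lower it. If $\mathfrak l'\subset\mathfrak l$, the fields whose root involves a deleted simple root form a $d$-stable ideal in $C_-(\mathfrak l)$. The quotient is $C_-(\mathfrak l')$, since the deleted roots contribute $\frac12(\mathrm{Kill}_{\mathfrak l}-\mathrm{Kill}_{\mathfrak l'})$ to $k_\alpha$, which is exactly the difference of the levels. We obtain mutually compatible projections $H(\mathfrak l)\to H(\mathfrak l')$ (cf. [17]). Deleting all roots gives the Miura map $\mu:H(\mathfrak l)\to P\otimes\langle b_1,c_1\rangle$. We need three of its properties, whose proofs adapt those for standard reductions [16,17].

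First, *$\mu$ is injective.* If $v\neq0$ is closed and $\mu(v)=0$, the component of $v$ of maximal height is $d_0$-closed and each of its terms contains root currents. Among its terms with the most factors, keep those with the fewest root currents. By (8), their sum is annihilated by $\sum_{\alpha,k}\pm\partial^k(h_\alpha\varphi^\alpha)\,\partial/\partial(\partial^k\hat E_{-\alpha})$, where $h_\alpha\ne0$ is the Cartan current dual to $\alpha$. The expressions $\partial^k(h_\alpha\varphi^\alpha)$ are triangular in the $\partial^k\varphi^\alpha$. All these partial derivatives must therefore vanish, which is a contradiction.

Second, *the image of $\mu$ commutes with the screening charges*
$$
\oint S_\alpha,\qquad S_\alpha=\rho(E_\alpha)\exp\Big(-t\!\int\! h_\alpha\Big),\tag{10}
$$
*for the simple roots $\alpha$ of $\mathfrak l$.* Indeed, $d_0\hat E_{-\alpha}$ is proportional to $\partial\varphi^\alpha+t\,h_\alpha\varphi^\alpha$. The relative coefficient is fixed because this field, like $\hat E_{-\alpha}$, has no double pole with the Cartan currents. Thus the substitution $\varphi^\alpha\to\exp(-t\int h_\alpha)$ kills all $d_0$-exact terms of root $-\alpha$. It turns the corresponding component of $dv=0$ into $\oint S_\alpha\,\mu(v)=0$.

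Third, *the modes $L_{-1},L_0$ of $\mu(T)$ are the translation and weight operators on all of $P$.* The full complex of $\mathfrak l_1$, with the spectators $b_1,c_1$ omitted, has a closed energy-momentum tensor $T_C$ of height zero with our weights. It is the improved Sugawara tensor plus those of all the ghosts. Its class has the same $L_0$ as $T$, so the two differ by $\partial u$, where $u$ is a neutral weight one field of $\mathcal A$ with vanishing zero mode. Such a $u$ is a multiple of $J$, and hence is zero. The decomposition of the complex respects the filtration by height, so $T_C=T+dv$ with $T\in C_-$ and $v$ of height $\le0$. Therefore $T_C-\mu(T)$ is $d_0$-exact. Since $P$ injects into the $d_0$-cohomology, $\mu(T)$ acts on $P$ in the same way as $T_C$.

From now on we identify $\mathcal A$ with $\mu(\mathcal A)\subset P$. By (6), the fields
$$
G^-=b_2,\qquad J=\sum_{s=2}^nc_sb_s+n\,h^L_n\tag{11}
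$$
are closed in $C_-(\mathfrak l_1)$. The identifications follow from their quantum numbers, and they fix the normalization of $G^+$.

To find the $W$ currents, we assign the *grade* $s-2$ to $c_s$, the grade $2-s$ to $b_s$, and the grade $0$ to everything else. Let $F'\subset F$ be generated by all fields except $c_1$, and let $\Lambda'\subset\Lambda$ be generated by all fields except $c_2$. Note that $\Lambda$ is the quotient of $F'$ by $b_1$. For $\mathfrak l=\mathfrak l_2$ or $\mathfrak l_3$, eq. (6) shows that we may replace $F$ in $C_-(\mathfrak l)$ by $\mathcal G=F',\Lambda$ or $\Lambda'$.

In these complexes $d$ is the ordinary Drinfeld–Sokolov differential plus terms $\varphi\,c_rb_s$ with $r>s$, which raise the grade. The weight spaces are finite dimensional, and the Drinfeld–Sokolov cohomology is the $W$ algebra $\mathcal W(\mathfrak l)$ in degree zero [16]. The spectral sequence therefore degenerates, and
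$$
H^1=0,\qquad\{\text{lowest grade terms of }H^0\}=\mathcal W(\mathfrak l)\otimes\mathcal G.\tag{12}
$$
Let $\tilde{\mathcal S}\subset\tilde{\mathcal S}_3\subset P$ be the Miura images of $H^0$ for $\mathfrak l_2$ and $\mathfrak l_3$ with $\mathcal G=\Lambda$. Their lowest grade terms span $\mathcal S$ and $\mathcal S_3=\mathcal W^M\otimes\mathcal W(gl(n-1))\otimes\Lambda$, respectively. The projection from $\mathfrak l_1$ to $\mathfrak l_3$ gives $\mathcal A\subset\tilde{\mathcal S}_3$.

We now show that $G^+$ lies in the smaller algebra $\tilde{\mathcal S}$ up to a total derivative. Project $j$ to $H(\mathfrak l_1)$. By (7) and the quantum numbers, the result is a combination of $G^+$, $c_1J$ and $\partial c_1$. The simple pole of $j(z)b_1(w)$ vanishes, because $H(\mathfrak g)$ has no neutral field of weight one. Thus $c_1J$ is absent. The coefficient of $G^+$ cannot vanish, since $\partial c_1$ does not commute with the last screening charge (10), for which $\rho=1+c_2b_1$. After rescaling $j$, we have
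$$
\mu(j)=G^++\nu\,\partial c_1\tag{13}
$$
with a constant $\nu$.

Next let $j_2$ be the projection of $j$ to $H(\mathfrak l_2)$. In $C_-(\mathfrak l_2)$ the closed field $dc_1$ does not contain $c_1$. By (12) it equals $d\epsilon$ for some $\epsilon$ without $c_1$. The closed field $j_2-\nu\,\partial(c_1-\epsilon)$ has the Miura image $G^++\nu\,\partial\mu(\epsilon)$. By injectivity it commutes with $b_1$, so it belongs to the complex with $\mathcal G=F'$. Setting $b_1=0$, we find
$$
\tilde\jmath\equiv G^++\nu\,\partial\mu(\epsilon)\big|_{b_1=0}\in\tilde{\mathcal S}.\tag{14}
$$
This is the origin of the improvement term in the BRST current. It also follows that $T=\{Q,b_2\}$ lies in $\tilde{\mathcal S}$.

Our redefinitions of the fields will be finite products of transformations
$$
\exp\oint y,\qquad y\ \text{of weight }1,\ \text{ghost number }0,\ \text{positive grade, and without }c_2.\tag{15}
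$$
Each is an automorphism of $P$, since the weight spaces are finite dimensional. It fixes $b_2$ and changes $J$ only by a total derivative.

The first redefinition uses the method of Arakawa, Creutzig and Feigin [18]. The grade is measured by the zero mode of $A=\sum_s(s-2)c_sb_s\in\Lambda'$. By (12), there is a current $\tilde A\in\tilde{\mathcal S}$ without $c_2$ whose lowest grade term is $A$. If its next term $y$ has grade $k>0$, then $\exp(\frac1k\oint y)$ removes this term modulo a total derivative. After finitely many steps we obtain an automorphism $U$ with $\oint U\tilde A=\oint A$. The algebras $U\tilde{\mathcal S}$ and $U\tilde{\mathcal S}_3$ are stable under this operator, so they are spanned by fields of definite grade. Since $U$ does not change lowest grade terms,
$$
U\tilde{\mathcal S}=\mathcal S,\qquad U\tilde{\mathcal S}_3=\mathcal S_3.\tag{16}
$$

The BRST current is now made of $W$ currents and ghosts. However, $UT$ need not equal $T_0\equiv T^M+T^L+T^{gh}$, as was seen for $n=3$ in Ref. [8]. Both tensors lie in $\mathcal S$ and have the same $L_0$. Applying the difference of the two $L_0$'s to $T_0$ and using skew-symmetry, we get $UT-T_0=\partial u$ with $u\in\mathcal S$ and $\oint u=0$. The variational derivatives of $u$ with respect to all ghosts then vanish. Since $\mathcal W^M\otimes\mathcal W^L$ has no field of weight one, $u$ is a total derivative. Hence
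$$
UT=T_0+\partial^2\xi,\qquad\xi\in\mathcal S.\tag{17}
$$
The field $\xi$ has weight and ghost number zero, which forces its non-constant terms to have positive grade. It contains no $c_2$, because $b_2$ is primary for both tensors.

*The term $\partial^2\xi$ can be removed by transformations (15) with $y\in\mathcal S$.* Let $\xi_k$ be the lowest component of $\xi$, of grade $k>0$. It belongs to $V=\mathcal W^M\otimes\mathcal W^L\otimes X$, where $X$ is the part of $\Lambda'$ of ghost number $0$ and grade $k$. Let $\mathfrak w$ be the Lie algebra of the modes $L_m$, $m\ge-1$, of $T_0$, and put $L(\lambda)=\sum_m\lambda^{m+1}L_m/(m+1)!$. Following Ref. [19], we write the cochains of $\mathfrak w$ with values in $V$ as polynomials, so that
$$
(\delta\gamma)(\lambda,\lambda')=L(\lambda)\gamma(\lambda')-L(\lambda')\gamma(\lambda)-(\lambda-\lambda')\gamma(\lambda+\lambda').\tag{18}
$$
The differential commutes with multiplication by $\partial$ plus the sum of the variables.

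Take $\gamma=\lambda^2\xi_k$. The grade $k$ part of the Virasoro relation for (17) says that $\delta\gamma$ vanishes at $\lambda'=-\lambda-\partial$. Thus $\delta\gamma=(\partial+\lambda+\lambda')\eta$, and $\delta\eta=0$. Expanding (18) in $\lambda'$ and using $L_0\xi_k=0$, we find $\eta=-\lambda^2\xi_k+O(\lambda'^2)$. The absence of a term linear in $\lambda'$ means that $\eta$, which has weight zero, is a cocycle relative to $L_0$.

Suppose that $\eta=\delta\zeta$, and put $y=\zeta(0)$. At $\lambda'=0$ we get $L(\lambda)y=-\lambda^2\xi_k+(\partial+\lambda)\zeta(\lambda)$. Setting $\lambda=-\partial$ and using skew-symmetry gives $(\oint y)\,T_0=\partial^2\xi_k$. Then $\exp(-\oint y)$ removes $\xi_k$ and preserves the form (17), and we can proceed to the next grade.

It remains to show that $H^2(\mathfrak w,L_0;V)=0$. The central charge $c^M+c^L=2(n-1)(2n^2+2n+1)$ is independent of $t$ and greater than $1$. By the Kac determinant formula, the Verma modules of positive weight are then irreducible, and the one of weight $0$ has composition factors of weights $0$ and $1$ only. Since there is no state of weight one, $\mathcal W^M\otimes\mathcal W^L$ is the direct sum of the vacuum module and irreducible Verma modules. These modules are self-dual. As $\mathfrak w$ modules they are therefore coinduced from $sl_2=\langle L_{-1},L_0,L_1\rangle$ and from $\langle L_{-1},L_0\rangle$, respectively. We apply Shapiro's lemma. The second subalgebra has no relative 2-cochains, so only the vacuum contributes:
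$$
H^2(\mathfrak w,L_0;V)=H^2(sl_2,L_0;X)=X_0/(L_1X_1+L_{-1}X_{-1}),\tag{19}
$$
where the subscripts on $X$ denote weights.

Let $\omega$ be a linear form on $X_0$ that kills $L_1X_1$, extended by zero to the other components of $\Lambda'$. We use the standard argument for vacuum-like vectors [20]. If $m$ is the smallest integer with $\omega\circ b_{s,m}\ne0$, then
$$
0=\omega\circ[L_1,b_{s,m-1}]=(s-m)\,\omega\circ b_{s,m},
$$
so that $m=s$. In particular, $\omega$ kills every state created with an antighost. Every monomial of $X$ contains an antighost, so $\omega=0$ and (19) vanishes.

Let $\Omega$ be the product of $U$ and these further transformations. The latter preserve $\mathcal S$ and $\mathcal S_3$. By (11), (14) and (16), the embedding $\Omega\mu$ satisfies (3) with $j_B=\Omega\tilde\jmath$, and its image lies in $\mathcal S_3$.

To obtain (4), we go back to the representative of $G^+$ in $C_-(\mathfrak l_1)$. Modulo antighosts, its symbol has the form
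$$
\sum_{i,j}\Theta_{ij}E_{j'i}+\sum_jf_j\,c_{n+1-j},
$$
where $1\le i\le n$, $1\le j\le n-1$, and the coefficients are polynomials in the even currents. Set the even negative root currents to zero. By (8), the coefficient of $\varphi^\alpha$ in $dG^+=0$, for $E_\alpha=E_{ij'}$, gives
$$
(K^M\Theta-\Theta K^L)_{ij}=\delta_{in}f_j.\tag{20}
$$
Here $K^M$ and $K^L$ are bidiagonal matrices of sizes $n$ and $n-1$, with $h^M_i$ and $h^L_j$ on the diagonal and $1$ above it.

The rows of $\Theta$ thus satisfy $\Theta_{i+1}=\Theta_i(K^L-h^M_i)$, and $f=-\Theta_1\Pi(K^L)$ with $\Pi(z)=\prod_{i=1}^n(z-h^M_i)$. Since $E_{j'1}$ has weight $j$, the first row is $\Theta_1=(\kappa,0,\dots,0)$ with a constant $\kappa$. The first row of $\Pi(K^L)$ consists of the divided differences of $\Pi$. Hence, modulo antighosts,
$$
\sigma(G^+)=-\kappa\sum_{r=2}^nc_r\,\Delta_r,\qquad\Delta_r=\Pi[h^L_1,\dots,h^L_{n+1-r}].\tag{21}
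$$
The divided differences do not change if we subtract $\prod_{j=1}^n(z-h^L_j)$ from $\Pi$. So $\Delta_r$ equals $w^M_r-w^L_r$ plus multiples of the $w^M_s-w^L_s$ with $s<r$.

Modulo antighosts, a transformation (15) fixes the symbols of the $h$'s and adds to $c_r$ only multiples of the $c_{r'}$ with $r'>r$. This gives the form (4). The $p_{sr}$ can be taken symmetric by averaging over the two Weyl groups. Finally, comparison of $\{Q,b_2\}$ with $\sigma(T^M+T^L)=t(w^L_2-w^M_2)$ gives $\kappa=t$. The proof of (3) and (4) is complete.

Let us now see what becomes of the screening operators. The simple roots of $\mathfrak l_2$ give the usual operators of $\mathcal W^M$ and $\mathcal W^L$,
$$
V^M_i=\exp\Big(-t\!\int\!(h^M_i-h^M_{i+1})\Big),\qquad V^L_i=\exp\Big(-t\!\int\!(h^L_i-h^L_{i+1})\Big),\qquad1\le i\le n-1.\tag{22}
$$
Since the image of $\mathcal A$ lies in $\mathcal S_3$, it commutes with the charges of all the $V^M_i$ and of $V^L_1,\dots,V^L_{n-2}$. The last operator $V^L_{n-1}$ does not screen the coset, but its charge commutes with $Q$ because $j_B\in\mathcal S$. Already for $n=2$, the origin of such an operator was left unexplained in Ref. [4]. Here it comes from the simple root of $psl(n|n)$ that is missing in $sl(n|n-1)$.

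The odd simple root gives one more screening operator. In the variables before the redefinition, it is
$$
S=b_n\,e_0,\qquad e_0=\exp\Big(-t\!\int\!(h^M_n-h^L_1)\Big).\tag{23}
$$
Since $\oint S$ commutes with $G^+$, we have $\{Q,S\}=\partial x$ for a field $x$ of ghost number $0$. This field is BRST closed, because $\partial$ is injective on the Fock module of $e_0$.

Let $\sigma_0$ denote the ghost-free part of the symbol on this module. For any state $v$, only a single contraction of $c_r$ with $b_r$ contributes to $\sigma_0(Qv)$, since further contractions raise the order of the pole and produce derivatives. Thus $\sigma_0(Qv)=-t\sum_r\Delta_r\,\sigma_0(\partial v/\partial b_r)$. Taking $v=S$ and using $\sigma_0(\partial x)=-t(h^M_n-h^L_1)\sigma_0(x)$, we find
$$
\sigma_0(x)=-\prod_{i=1}^{n-1}(h^L_1-h^M_i)\;e_0.\tag{24}
$$
All the $\Delta_r$ vanish when the $h^L$'s are a permutation of the $h^M$'s. The expression (24) does not vanish there if the entries are distinct and $h^L_1=h^M_n$. Hence *$x$ is BRST nontrivial for every $n$ and $t$.*

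It follows that $x$ has weight zero, so it belongs to the ground ring. Moreover, $S-\oint b_2\,x$ is closed and of weight one, and is therefore exact. In other words, $x$ is the zero form version of $S$. The transformation $\Omega$ acts on each Fock module, so these statements hold for $\Omega x$ and $\Omega S$ in the variables of (3). This extends the state found for $n=2$ in Ref. [4]. Ground ring generators for $n=3$ were constructed in Ref. [2].

The two identifications of the fields made in Ref. [4] also extend to all $n$. The $M$ sector enters $\mathcal A$ only through its $W$ currents. For $t=q/p>0$ it may thus be replaced by the $(p,q)$ minimal $W_n$ model, although the map need not remain injective. For $t<0$ the central charges (2) exchange their roles, and the $V^M_i$ are cosmological constant operators. When $n=2$ the grade vanishes on $P$ and $\Omega=1$. Then $j_B$ is the ordinary BRST current up to a total derivative, and (3) is the realization of Ref. [4] at level $k=2-t$.

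In conclusion, the twisted algebra of the $CP^{n-1}$ coset model is a symmetry of the non-critical $W_n$ string for every $n$, and this includes the rational values of $t$. The transformation $\Omega$ is given by a finite recursion, but we have no closed formula for it. We have not addressed the uniqueness of $j_B$, nor compared the full spectra and correlation functions of the two theories. The projections from $psl(n|n)$ used here may be useful for that comparison.
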